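\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Three-manifolds with parallel Cotton tensor]
{A short proof of the classification of conformally symmetric three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the local classification of pseudo-Riemannian three-manifolds with non-zero parallel Cotton tensor. Two of the canonical coordinates are read off from the Cotton and Ricci tensors, and the problem is reduced to the equation $f_{xx}=6x$.
\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension at least four is called conformally symmetric when it has parallel Weyl tensor. The local structure of such manifolds was determined by Derdzinski and Roter (see \cite{DR} and the references therein). On a three-manifold $(M,g)$ the obstruction to local conformal flatness is instead the \emph{Cotton tensor}
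\[
C(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z),\qquad S=\rho-\tfrac{\tau}{4}\,g,
\]
where $\rho$ is the Ricci tensor and $\tau$ the scalar curvature. Accordingly, Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Seoane-Bascoy and V\'azquez-Lorenzo \cite{CGSV} call a three-manifold \emph{essentially conformally symmetric} if $\nabla C=0$ and $C\neq0$.

The purpose of this note is to give a short proof of their classification \cite[Theorem~1]{CGSV}. Manifolds are smooth and connected. Since $g$ and $-g$ have the same connection and the same Cotton tensor, the overall sign of the metric is fixed, as usual, so that its signature is $(+++)$ or $(++-)$. A Lorentzian manifold is a \emph{strict Walker manifold} if it carries, locally, a non-zero parallel null vector field.

\begin{theorem}\label{th:main}
Let $(M,g)$ be a pseudo-Riemannian three-manifold. Then $\nabla C=0$ and $C\ne0$ if and only if each point has a neighborhood isometric to an open subset of $\mathbb{R}^3$ with the metric
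\begin{equation}\label{eq:model}
g_{\mathfrak a}=2\,dt\,dy+dx^2+(x^3+\mathfrak a(y)x)\,dy^2,
\end{equation}
where $\mathfrak a$ is a smooth function, subject to no restriction. In this case $(M,g)$ is a strict Lorentzian Walker manifold.
\end{theorem}

Here $2\,dt\,dy=dt\otimes dy+dy\otimes dt$. This term is written $dt\,dy$ in \cite{CGSV}; the factor is immaterial, as $t$ may be rescaled.

The proof in \cite{CGSV}, which to my knowledge is the only one available, examines the four Jordan types of the Cotton operator, using the de Rham decomposition and a separate study of products, to obtain a parallel null line field. It then solves $\nabla C=0$ in Walker coordinates, where this is a non-linear system of fourth order for a function of three variables. A criterion for the existence of a parallel null vector field and further changes of coordinates lead to \eqref{eq:model}.

The proof below needs no Jordan forms, splitting theorem or Walker normal form, and the fourth-order system never appears. The Cotton operator commutes with a non-zero curvature operator, and this alone produces a parallel vector field $u$, which turns out to be null. The coordinates $y$ and $x$ are then \emph{defined} by $dy=g(u,\cdot)$ and $\rho=-3x\,dy^2$.

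The closest earlier work besides \cite{CGSV} is that of Terek \cite{Terek}. Starting from Theorem~\ref{th:main}, he normalized a parallel null vector field by means of $C$ and used the expressions \eqref{eq:rhoC} below to rule out compact examples. Here those expressions are proved first, and the classification is deduced from them. The passage to the Cotton operator follows \cite{CGSV}. Lemma~\ref{le:parallel} is a three-dimensional relative of results on parallel symmetric tensors obtained through the Segre classification by Hall \cite{Hall} and Senovilla \cite[Lemma~3.1]{Senovilla}, and coordinates adapted to a parallel null vector field go back to Brinkmann \cite{Brinkmann}. None of these results is assumed.

\section{Proof of Theorem \ref{th:main}}

We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $\rho(Y,Z)=\tr(X\mapsto R(X,Y)Z)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. The vanishing of the Weyl tensor in dimension three is the classical identity
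\begin{equation}\label{eq:R}
R(X,Y)Z=\rho(Y,Z)X-\rho(X,Z)Y+g(Y,Z)\,GX-g(X,Z)\,GY,
\end{equation}
where the operator $G$ is given by $g(G\,\cdot,\cdot)=\rho-\frac{\tau}{2}g$.

Let $\Omega$ be the metric volume form of a local orientation. Every $2$-form equals $\Omega(\cdot,\cdot,v)$ for a unique vector $v$, so the \emph{Cotton operator} $\hat C$ may be defined by
\begin{equation}\label{eq:operator}
C(X,Y,Z)=\Omega(X,Y,\hat CZ).
\end{equation}
It changes sign with the orientation, and it is parallel when $C$ is. Recall that $\hat C$ is trace-free and self-adjoint. Indeed, the cyclic sum of $C$ is $(\tr\hat C)\,\Omega$, and it vanishes because $S$ is symmetric. The trace of $C$ in its last two arguments is $d(\tr S)-\operatorname{div}S$, which vanishes by the contracted Bianchi identity. In an orthonormal basis this reads $\sum_i g(e_i,e_i)\,e_i\wedge\hat Ce_i=0$, which is self-adjointness.

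We first obtain a parallel vector field.

\begin{lemma}\label{le:parallel}
Near any point of an essentially conformally symmetric three-manifold there are an orientation, a constant $\lambda$ and a parallel vector field $u\neq0$ such that, with $\theta=g(u,\cdot)$,
\begin{equation}\label{eq:rankone}
\hat CX=\lambda X-3\,\theta(X)\,u.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a connected oriented neighborhood of the point. As $C$ vanishes nowhere, $U$ is not flat, so $K=R(v,w)\neq0$ for some $q\in U$ and $v,w\in T_qM$. Being skew-adjoint, $K$ has even rank, so its kernel is a line $L$. Since $\hat C$ is parallel, it commutes with $K$. Hence $K\hat C=\hat CK$ is also skew-adjoint and vanishes on $L$. Thus $g(K\,\cdot,\cdot)$ and $g(K\hat C\,\cdot,\cdot)$ descend to $2$-forms on the plane $T_qM/L$, the first one non-zero, and therefore $K\hat C=\lambda K$ for some $\lambda\in\mathbb R$.

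It follows that, at $q$, the image of $\lambda\Id-\hat C$ lies in $L$. This operator is not zero, because $\hat C$ is non-zero and trace-free. So the symmetric tensor field
\[
B=\tfrac13\,g\big((\lambda\Id-\hat C)\,\cdot,\cdot\big)
\]
has rank one at $q$. Reversing the orientation changes the signs of $\hat C$, $\lambda$ and $B$, so we may assume that $B$ is positive semi-definite at $q$. As $B$ is parallel, it is positive semi-definite of rank one throughout $U$. Near the given point, choose a vector field $Z$ with $B(Z,Z)=1$ and put $\theta=B(Z,\cdot)$. Then $B=\theta\otimes\theta$, and $\nabla_X\theta\otimes\theta+\theta\otimes\nabla_X\theta=0$ forces $\nabla_X\theta=0$. The vector field $u$ dual to $\theta$ is as required.
\end{proof}

The next lemma provides the coordinate $x$.

\begin{lemma}\label{le:ricci}
The vector field $u$ of Lemma \ref{le:parallel} is null, and there is a smooth function $x$ such that
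\begin{equation}\label{eq:rhoC}
\rho=-3x\,\theta\otimes\theta,\qquad C=-3\,(dx\wedge\theta)\otimes\theta.
\end{equation}
Moreover,
\begin{equation}\label{eq:volume}
dx\wedge\theta=\Omega(u,\cdot,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
The trace of \eqref{eq:rankone} gives $\lambda=g(u,u)$, and hence $\hat Cu=-2\lambda u$. Since $u$ is parallel, $R(X,Y)u=0$. Thus $\rho(\cdot,u)=0$ and $S(\cdot,u)=-\frac{\tau}{4}\theta$. Differentiating the last equality, we get
\[
-2\lambda\,\Omega(X,Y,u)=C(X,Y,u)=-\tfrac14\,(d\tau\wedge\theta)(X,Y).
\]
Let $X,Y$ be a basis of $u^\perp=\ker\theta$, so that the right-hand side vanishes. If $\lambda=g(u,u)$ were non-zero, then $X,Y,u$ would be a basis of the tangent space and the left-hand side would not vanish. Hence $\lambda=g(u,u)=0$.

Setting $Z=u$ in \eqref{eq:R} gives $\theta(Y)\,GX=\theta(X)\,GY$ for all $X,Y$, so $G$ vanishes on $\ker\theta$. The symmetric tensor $\rho-\frac{\tau}{2}g$ is therefore a multiple of $\theta\otimes\theta$, and we define $x$ by
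\[
\rho-\tfrac{\tau}{2}\,g=-3x\,\theta\otimes\theta.
\]
As $u$ is null, taking traces yields $\tau=0$. So $S=\rho=-3x\,\theta\otimes\theta$, and \eqref{eq:rhoC} follows because $\theta$ is parallel. On the other hand, \eqref{eq:operator} and \eqref{eq:rankone} with $\lambda=0$ give $C=-3\,\Omega(u,\cdot,\cdot)\otimes\theta$. Comparing the two expressions for $C$ proves \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both implications use the Ricci tensor of a metric of the form
\begin{equation}\label{eq:gf}
g=2\,dt\,dy+dx^2+f(x,y)\,dy^2.
\end{equation}
All covariant derivatives of the coordinate fields vanish, except possibly
\[
\nabla_{\partial_x}\partial_y=\nabla_{\partial_y}\partial_x=\tfrac12f_x\,\partial_t,\qquad
\nabla_{\partial_y}\partial_y=\tfrac12f_y\,\partial_t-\tfrac12f_x\,\partial_x.
\]
Thus $\partial_t$ is null and parallel, the curvature is determined by $R(\partial_x,\partial_y)\partial_y=-\frac12f_{xx}\partial_x$, and
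\begin{equation}\label{eq:rhof}
\rho=-\tfrac12f_{xx}\,dy^2,\qquad\tau=0.
\end{equation}

For the metric $g_{\mathfrak a}$ this gives $S=-3x\,dy^2$. The form $dy=g_{\mathfrak a}(\partial_t,\cdot)$ is parallel. So is $dx\wedge dy=\Omega(\partial_t,\cdot,\cdot)$, where $\Omega=dt\wedge dx\wedge dy$ is a metric volume form because $\det g_{\mathfrak a}=-1$. Hence $C=-3\,(dx\wedge dy)\otimes dy$ is parallel and non-zero, whatever the function $\mathfrak a$.

Conversely, let $(M,g)$ be essentially conformally symmetric, and take $u$, $\theta$, $x$ as in Lemmas \ref{le:parallel} and \ref{le:ricci} near a given point. Since $u$ is non-zero, null and parallel, $g$ is Lorentzian and strict Walker. The parallel form $\theta$ is closed, so locally there are functions $y$ and $t$ with $dy=\theta$ and $u(t)=1$. By \eqref{eq:volume}, the forms $dx$ and $dy$ are independent and both annihilate $u$. Hence $(t,x,y)$ are local coordinates, whose range we take to be a box, and $\partial_t=u$. Since $g(\partial_t,\cdot)=dy$,
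\[
g=2\,dt\,dy+E\,dx^2+2F\,dx\,dy+H\,dy^2,
\]
and $E,F,H$ do not depend on $t$, a parallel field being a Killing field. By \eqref{eq:volume} again, $\Omega(\partial_t,\partial_x,\partial_y)=1$, so the determinant of the Lorentzian metric $g$ in these coordinates is $-1$. This determinant is $-E$, and thus $E=1$.

Replacing $t$ by $t+\int F\,dx$ brings $g$ to the form \eqref{eq:gf} without altering $x$ or $y$. Now \eqref{eq:rhoC} and \eqref{eq:rhof} give
\[
f_{xx}=6x,\qquad\text{that is,}\qquad f=x^3+\mathfrak a(y)\,x+\mathfrak c(y).
\]
Replacing $t$ by $t+\frac12\int\mathfrak c\,dy$ removes $\mathfrak c$ and yields \eqref{eq:model}. After shrinking the box, $\mathfrak a$ extends smoothly to $\mathbb R$, and the proof is complete.
\end{proof}

\begin{remark}\rm
The description of the isometry classes in \cite{CGSV} also follows from the intrinsic meaning of $x$ and $y$. Let $\Phi$ be defined on a connected open set and satisfy $\Phi^*g_{\mathfrak b}=g_{\mathfrak a}$. It preserves $g(\hat C\,\cdot,\cdot)=-3\,dy^2$ up to sign, and it preserves $\rho=-3x\,dy^2$. Hence $\Phi=(T,\,x,\,\varepsilon y+\alpha)$ for a function $T$ and constants $\varepsilon=\pm1$ and $\alpha$. For such a map, the equation $\Phi^*g_{\mathfrak b}=g_{\mathfrak a}$ is equivalent to
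\[
2\,d(\varepsilon T-t)=x\,\big(\mathfrak a(y)-\mathfrak b(\varepsilon y+\alpha)\big)\,dy.
\]
The right-hand side is closed only if it vanishes. So the equation holds exactly when $\mathfrak a(y)=\mathfrak b(\varepsilon y+\alpha)$ and $T=\varepsilon t+\beta$ for a constant $\beta$.
\end{remark}

\begin{remark}\rm
Lemmas \ref{le:parallel} and \ref{le:ricci} make Terek's proof of non-compactness \cite{Terek} independent of the classification. In the present notation his argument is as follows. The tensor $\theta\otimes\theta$ is globally defined, being whichever of $\pm\frac13g(\hat C\,\cdot,\cdot)$ is positive semi-definite. By \eqref{eq:rhoC}, $x$ is then a function on all of $M$ without critical points, so $M$ is not compact.
\end{remark}

\end{document}
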